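\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{xcolor}
\usepackage{tikz}
\usepackage{hyperref}
\usepackage[noabbrev,capitalise,nameinlink]{cleveref}
\hypersetup{colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\dfn}[1]{\textcolor{blue}{\emph{#1}}}
\newcommand{\BPT}{\mathsf{BPT}}
\newcommand{\DBPT}{\mathsf{DBPT}}
\newcommand{\Branch}{\mathsf{Branch}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ttt}{\boldsymbol{\tau}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\NC}{\mathrm{NC}}
\newcommand{\II}{\mathrm{Int}}
\newcommand{\wt}{\operatorname{wt}}

\begin{document}

\title[Cumulants via one involution on forests]{Boolean, Free, and Classical Cumulants \\ via One Involution on Forests}
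\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Defant and Lee proved that the negative Boolean cumulants of a family of noncommutative random variables enumerate the branches of a \emph{weighted troupe} if and only if the negative free cumulants enumerate its binary plane trees, and also if and only if the negative classical cumulants enumerate its decreasing binary plane trees. Their proof combines two cumulant conversion formulas, a factorization of trees into branches, and two bijections. We prove the full theorem directly from the definitions, using a single sign-reversing involution that treats the free and classical cases together.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Fix a commutative ring $\mathbb K$. A \dfn{noncommutative probability space} over $\mathbb K$ consists of a unital associative $\mathbb K$-algebra $\A$ and a linear map $\varphi\colon\A\to\mathbb K$ with $\varphi(1)=1$. The moments $\varphi(X_1\cdots X_n)$ can be expanded as sums over all partitions, over noncrossing partitions, or over interval partitions of $[n]:=\{1,\ldots,n\}$. These three expansions define the \emph{classical cumulants} $K_n$, the \emph{free cumulants} $R_n$, and the \emph{Boolean cumulants} $B_n$. Formulas that convert one kind of cumulant into another were found by Lehner \cite{Lehner}, Belinschi and Nica \cite{BN}, Josuat-Verg\`es \cite{JV}, and Arizmendi, Hasebe, Lehner, and Vargas \cite{AHLV}.

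In 2022, Defant \cite{Defant} introduced \emph{troupes}, which are families of binary plane trees closed under an operation called \emph{insertion} and under its inverse. Using valid hook configurations, he showed that if the negative free cumulants of a single variable count the trees in a troupe, then its negative classical cumulants count the decreasing labelings of those trees. In 2024, Defant and Lee \cite[Theorem~4.1]{DL} extended this result to \emph{weighted troupes} and to several variables, and they showed that the negative Boolean cumulants then count \emph{branches}. We restate their result as \cref{thm:main}.

The proof in \cite{DL} first factors each tree into a multiset of branches. It then quotes two conversion formulas: one expresses $R_n$ in terms of Boolean cumulants as a sum over irreducible noncrossing partitions (\cite{BN}; see \cite[Equation~1.4]{AHLV}), and the other does the same for $K_n$ as a sum over permutations \cite[Corollary~1.6]{AHLV}. Finally, it matches each formula with trees through a separate bijection.

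Our proof needs neither the factorization, nor the conversion formulas, nor the bijections. We compare moments instead of cumulants. Each of the three conditions in the theorem says that the moments are signed sums over a certain family of forests, and the three families are nested. One involution, which performs or undoes a single insertion, cancels every forest outside the smallest family and preserves the middle family. Hence the three sums are equal.

The two moves that make up the involution are the insertion and decomposition operations of \cite{Defant}, in the colored form of \cite{DL}. Cancellation by an involution is also a known method for cumulants; see \cite{AUP}. The closest precedent known to us is the proof of the Boolean-to-classical formula \cite[Theorem~1.5]{AHLV}, which, as we recall it, splits and joins the cycles of permutations until only terms indexed by interval partitions remain. Our contribution is a rule that carries out such a cancellation on the trees themselves and settles the free case at the same time.

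\cref{sec:background} fixes notation for partitions, cumulants, and trees. In \cref{sec:insertion}, we recall weighted troupes and construct the involution. In \cref{sec:main}, we state the theorem of Defant and Lee and deduce it.

\section{Background}\label{sec:background}

\subsection{Partitions}
Let $\Pi(n)$ be the set of partitions of $[n]$. Two disjoint subsets of $[n]$ \dfn{cross} if there are $a<b<c<d$ with $a,c$ in one of them and $b,d$ in the other. If we place $1,\ldots,n$ in order around a circle, then a nonempty set $W\subseteq[n]$ divides the circle into arcs, which we call the \dfn{gaps} of $W$. A set disjoint from $W$ avoids crossing $W$ exactly when it lies in a single gap. We write $\NC(n)$ for the set of \dfn{noncrossing partitions}, in which no two blocks cross, and $\II(n)$ for the set of \dfn{interval partitions}, in which every block consists of consecutive integers.

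\subsection{Cumulants}
Let $(\A,\varphi)$ be a noncommutative probability space. For $X_1,\ldots,X_n\in\A$ and $U=\{u_1<\cdots<u_k\}\subseteq[n]$, put $X_U=(X_{u_1},\ldots,X_{u_k})$. The \dfn{classical}, \dfn{free}, and \dfn{Boolean cumulants} are the maps $K_n,R_n,B_n\colon\A^n\to\mathbb K$ defined recursively by
\begin{equation}\label{eq:moments}
\varphi(X_1\cdots X_n)=\sum_{\pi\in\Pi(n)}\prod_{U\in\pi}K_{|U|}(X_U)=\sum_{\pi\in\NC(n)}\prod_{U\in\pi}R_{|U|}(X_U)=\sum_{\pi\in\II(n)}\prod_{U\in\pi}B_{|U|}(X_U).
\end{equation}

\subsection{Binary Plane Trees}
In a \dfn{binary plane tree}, each vertex has at most one left child and at most one right child. We allow the empty tree $\varnothing$. A nonempty tree in which no vertex has two children is a \dfn{branch}. The \dfn{postorder} lists the left subtree of the root in postorder, then the right subtree in postorder, and then the root. A labeling of the vertices by distinct integers is \dfn{decreasing} if every vertex has a larger label than its children.

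Fix a set $I$ of colors. An \dfn{$I$-colored} tree is a binary plane tree in which each vertex, and also one extra symbol $\boxminus$, is assigned an element of $I$. Let $\BPT(I)$ be the set of these trees. For a word $\ii=(i_1,\ldots,i_n)\in I^n$ with $n\geq1$, we use the following sets from \cite{DL}. In each of them, the trees have $n-1$ vertices, and $\boxminus$ has color $i_n$.
\begin{itemize}
\item $\DBPT(\ii)$ consists of the $I$-colored trees equipped with a decreasing labeling by $[n-1]$ such that the vertex labeled $j$ has color $i_j$.
\item $\BPT(\ii)$ consists of the $I$-colored trees whose vertices have colors $i_1,\ldots,i_{n-1}$ in postorder.
\item $\Branch(\ii)$ consists of the branches in $\BPT(\ii)$.
\end{itemize}
Numbering vertices in postorder identifies $\BPT(\ii)$ with the set of trees in $\DBPT(\ii)$ whose labels increase in postorder. A branch has no other decreasing labeling by $[n-1]$, so this identifies $\Branch(\ii)$ with the set of branches in $\DBPT(\ii)$. For $U=\{u_1<\cdots<u_k\}\subseteq[n]$, we write $\ii_U=(i_{u_1},\ldots,i_{u_k})$.

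\section{Insertion, Troupes, and Forests}\label{sec:insertion}

Let $T_1,T_2\in\BPT(I)$ be nonempty, and let $c$ be a vertex of $T_1$. To form the \dfn{insertion} $\nabla_c(T_1,T_2)$, put a new vertex $c^*$ in the position of $c$, make $c$ (with its descendants) the left child of $c^*$, and make $T_2$ the right subtree of $c^*$. The vertex $c^*$ receives the color that $\boxminus$ has in $T_2$. The other vertices keep their colors, and $\boxminus$ keeps its color from $T_1$. A \dfn{weighted troupe} is a function $\ttt\colon\BPT(I)\to\mathbb K$ that vanishes on empty trees and satisfies
\begin{equation}\label{eq:troupe}
\ttt(\nabla_c(T_1,T_2))=\ttt(T_1)\ttt(T_2)
\end{equation}
for all such $T_1$, $T_2$, and $c$. When we apply $\ttt$ to a labeled tree, we ignore the labels.

For the rest of this section, fix a weighted troupe $\ttt$ and a word $\ii\in I^n$. We will treat $\boxminus$ as a vertex sitting above the root. Given $U\subseteq[n]$ with $|U|\geq2$, take a binary plane tree with vertex set $U\setminus\{\max U\}$ in which every vertex is larger than its children, and attach $\max U$ as the parent of its root. We call the result a \dfn{planted tree} on $U$, and we call $\max U$ its \dfn{top}. The top has exactly one child, which is neither left nor right, and the top comes last in postorder. A planted tree is \dfn{sorted} if its vertices increase in postorder. We view a planted tree as an $I$-colored tree by giving each $j\in U$ the color $i_j$ and regarding the top as $\boxminus$.

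A \dfn{forest} on $[n]$ is a set $F$ of planted trees whose vertex sets form a partition $\pi(F)$ of $[n]$. Its \dfn{weight} is
\[\wt_\ii(F)=\prod_{P\in F}(-\ttt(P)).\]
Let $\F_\Pi(n)$ be the set of all forests on $[n]$, and let
\begin{align*}
\F_\NC(n)&=\{F\in\F_\Pi(n):\pi(F)\in\NC(n)\text{ and every tree in $F$ is sorted}\},\\
\F_\II(n)&=\{F\in\F_\Pi(n):\pi(F)\in\II(n)\text{ and no vertex of $F$ has two children}\}.
\end{align*}
Then $\F_\II(n)\subseteq\F_\NC(n)\subseteq\F_\Pi(n)$. Say that a vertex $p$ is \dfn{long} if it has a child other than $p-1$. The forests in $\F_\II(n)$ are exactly those with no long vertex, since both conditions say that each tree is a path through consecutive integers.

\begin{proposition}\label{prop:cancel}
We have
\[\sum_{F\in\F_\Pi(n)}\wt_\ii(F)=\sum_{F\in\F_\NC(n)}\wt_\ii(F)=\sum_{F\in\F_\II(n)}\wt_\ii(F).\]
\end{proposition}

\begin{proof}
We will divide the forests that have a long vertex into pairs of opposite weight, in such a way that each pair lies inside $\F_\NC(n)$ or is disjoint from it. This proves both equalities.

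\emph{The pairing.} Let $p$ be the largest long vertex of $F$, so that no vertex $q>p$ has a child other than $q-1$. Define a forest $\theta(F)$ as follows (see \cref{fig:move}).
\begin{itemize}
\item Suppose $p$ has exactly one child $c$. Then $c<p-1$. The vertex $p-1$ is not a child of $p$ or of any larger vertex, so it is the top of a tree, and that tree does not contain $p$. We \dfn{graft}: put $p-1$ in the position of $c$, make $c$ its left child, and make its original child its right child.
\item Suppose $p$ has two children. Then $p$ is not a top, so it is the only child of $p+1$. We \dfn{cut}: detach $p$ and its right subtree to form a planted tree with top $p$, and put the left child of $p$ in the position that $p$ occupied.
\end{itemize}
After a graft, the only child of $p$ is $p-1$, which has two children. The largest long vertex is therefore $p-1$, and the cut there restores $F$. After a cut, the only child of $p+1$ is smaller than $p$. The largest long vertex is therefore $p+1$, and the graft there restores $F$. Thus $\theta$ is an involution that exchanges the two cases.

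It remains to examine a pair $F$, $F'=\theta(F)$ in which $F'$ is obtained by a graft. Let $P$ be the tree of $F$ containing $p$ and $c$, and let $Q$ be the tree with top $p-1$. Let $U$ and $V$ be their respective vertex sets. The graft replaces $P$ and $Q$ by one tree $P'$ on $U\cup V$.

\emph{Weights.} As $I$-colored trees, $P'=\nabla_c(P,Q)$, with the top of $Q$ serving as $c^*$. By \eqref{eq:troupe}, we have $\wt_\ii(F')=-\wt_\ii(F)$.

\emph{Membership in $\F_\NC(n)$.} Because $c$ is the only child of $p$, it immediately precedes $p$ in the postorder of $P$. The postorder of $P'$ is obtained by placing the postorder of $Q$ between these two entries. Since $\max V=p-1$, it follows that
\begin{equation}\label{eq:sorted}
P'\text{ is sorted}\quad\Longleftrightarrow\quad P\text{ and }Q\text{ are sorted and }c<\min V.
\end{equation}
Suppose $F\in\F_\NC(n)$. Then $c<\min V$, as otherwise $\min V<c<p-1<p$ would show that $V$ crosses $U$. So $P'$ is sorted. If $W$ is any other block of $\pi(F)$, then $U$ and $V$ each lie in a gap of $W$, and this is the same gap because $p\in U$ and $p-1\in V$. Hence $W$ does not cross $U\cup V$, and $F'\in\F_\NC(n)$.

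Conversely, suppose $F'\in\F_\NC(n)$. By \eqref{eq:sorted}, the trees $P$ and $Q$ are sorted, and $V$ lies between the consecutive elements $c$ and $p$ of $U$. So $V$ does not cross $U$. No other block crosses $U$ or $V$, since it would then cross $U\cup V$. Hence $F\in\F_\NC(n)$.
\end{proof}

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[scale=0.9,v/.style={draw,rounded corners=6pt,minimum height=5.5mm,minimum width=5.5mm,inner sep=3pt,fill=white}]
\draw[dotted,thick] (0,2.9)--(0,2);
\draw (0,2)--(0,0);
\draw (0,0)--(-0.55,-1.1)--(0.55,-1.1)--cycle;
\draw (1.8,1)--(1.8,0);
\draw (1.8,0)--(1.25,-1.1)--(2.35,-1.1)--cycle;
\node[v] at (0,2) {$p$};
\node[v] at (0,0) {$c$};
\node[v] at (1.8,1) {$p-1$};
\node[v] at (1.8,0) {$d$};
\node at (0,-1.55) {$P$};
\node at (1.8,-1.55) {$Q$};
\draw[->] (3.4,1.05)--(5.4,1.05) node[midway,above] {graft};
\draw[<-] (3.4,0.7)--(5.4,0.7) node[midway,below] {cut};
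\draw[dotted,thick] (7.6,2.9)--(7.6,2);
\draw (7.6,2)--(7.6,1);
\draw (6.7,0)--(7.6,1)--(8.5,0);
\draw (6.7,0)--(6.15,-1.1)--(7.25,-1.1)--cycle;
\draw (8.5,0)--(7.95,-1.1)--(9.05,-1.1)--cycle;
\node[v] at (7.6,2) {$p$};
\node[v] at (7.6,1) {$p-1$};
\node[v] at (6.7,0) {$c$};
\node[v] at (8.5,0) {$d$};
\node at (7.6,-1.55) {$P'$};
\end{tikzpicture}
\end{center}
\caption{The involution $\theta$. The largest long vertex is $p$ on the left and $p-1$ on the right. The edge below $p$ has the same type (left, right, or neither) in both pictures.}\label{fig:move}
\end{figure}

\section{From Forests to Boolean, Free, and Classical Cumulants}\label{sec:main}

We can now prove the theorem of Defant and Lee in its original generality. \cref{exam:four,exam:eight} illustrate the cancellation behind it.

\begin{theorem}[{\cite[Theorem~4.1]{DL}}]\label{thm:main}
Suppose that $(X_i)_{i\in I}$ is a family of elements in a noncommutative probability space $(\A,\varphi)$ over a commutative ring $\mathbb K$ and that $\ttt\colon\BPT(I)\to\mathbb K$ is a weighted troupe. If one of the following identities holds for every $n\geq1$ and every $\ii=(i_1,\ldots,i_n)\in I^n$, then so do the other two:
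\begin{enumerate}[(i)]
\item $\displaystyle -K_n(X_{i_1},\ldots,X_{i_n})=\sum_{T\in\DBPT(\ii)}\ttt(T)$;
\item $\displaystyle -R_n(X_{i_1},\ldots,X_{i_n})=\sum_{T\in\BPT(\ii)}\ttt(T)$;
\item $\displaystyle -B_n(X_{i_1},\ldots,X_{i_n})=\sum_{T\in\Branch(\ii)}\ttt(T)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $(\mathcal P,\mathsf S)$ be $(\Pi,\DBPT)$, $(\NC,\BPT)$, or $(\II,\Branch)$ according as we consider (i), (ii), or (iii), and put $f(\ii)=-\sum_{T\in\mathsf S(\ii)}\ttt(T)$. The identity in question says that the corresponding cumulant of $(X_{i_1},\ldots,X_{i_n})$ is $f(\ii)$. It holds for all words $\ii$ if and only if
\begin{equation}\label{eq:test}
\varphi(X_{i_1}\cdots X_{i_n})=\sum_{\pi\in\mathcal P(n)}\prod_{U\in\pi}f(\ii_U)
\end{equation}
holds for all words $\ii$. Indeed, one direction is \eqref{eq:moments}. The other follows from \eqref{eq:moments} by induction on $n$, because the one-block partition contributes $f(\ii)$ to \eqref{eq:test} and the other partitions involve only shorter words.

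If $|U|=1$, then $f(\ii_U)=0$ because $\ttt$ vanishes on empty trees. If $U=\{u_1<\cdots<u_k\}$ with $k\geq2$, then renaming each label $j$ as $u_j$ and taking $u_k$ as the top identifies $\DBPT(\ii_U)$ with the set of planted trees on $U$. Under this identification, $\BPT(\ii_U)$ consists of the sorted trees, and $\Branch(\ii_U)$ consists of the trees in which no vertex has two children. Expanding the products therefore turns \eqref{eq:test} into
\[\varphi(X_{i_1}\cdots X_{i_n})=\sum_{F\in\F_{\mathcal P}(n)}\wt_\ii(F).\]
By \cref{prop:cancel}, this equation is the same for all three choices of $\mathcal P$.
\end{proof}

In the examples, $a(b)$ denotes a vertex $a$ whose only child is $b$, and $a(b,c)$ denotes a vertex $a$ with left child $b$ and right child $c$.

\begin{example}\label{exam:four}
There are nine forests on $[4]$. Five belong to $\F_\II(4)$: the forest $\{2(1),4(3)\}$ and the four paths $4(3(2(1)))$ obtained by choosing a side for the child of $3$ and for the child of $2$. The involution pairs the others as follows:
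\[\{4(1),\,3(2)\}\longleftrightarrow\{4(3(1,2))\},\qquad\qquad\{4(2),\,3(1)\}\longleftrightarrow\{4(3(2,1))\}.\]
The first pair lies in $\F_\NC(4)$. In the second pair, one forest has crossing blocks and the other has a tree that is not sorted.
\end{example}

\begin{example}\label{exam:eight}
Let $F=\{8(7),\,6(5(2(1))),\,4(3)\}\in\F_\NC(8)$, with either choice of side for the children of $5$ and $2$. The largest long vertex is $5$, so we graft and obtain
\[\theta(F)=\{8(7),\,6(5(4(2(1),3)))\}.\]
The postorders $1256$ and $34$ have merged into $123456$, and $\theta(F)\in\F_\NC(8)$. The largest long vertex of $\theta(F)$ is $4$, and cutting there recovers $F$.
\end{example}

\begin{thebibliography}{AHLV15}

\bibitem[AUP12]{AUP}
C.~Ahlbach, J.~Usatine, and N.~Pippenger, A combinatorial interpretation of the joint cumulant. arXiv:1211.0652 (2012).

\bibitem[AHLV15]{AHLV}
O.~Arizmendi, T.~Hasebe, F.~Lehner, and C.~Vargas, Relations between cumulants in noncommutative probability. \emph{Adv. Math.} \textbf{282} (2015), 56--92. arXiv:1408.2977.

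\bibitem[BN08]{BN}
S.~T.~Belinschi and A.~Nica, $\eta$-series and a Boolean Bercovici--Pata bijection for bounded $k$-tuples. \emph{Adv. Math.} \textbf{217} (2008), 1--41.

\bibitem[Def22]{Defant}
C.~Defant, Troupes, cumulants, and stack-sorting. \emph{Adv. Math.} \textbf{399} (2022), 108270. arXiv:2004.11367.

\bibitem[DL24]{DL}
C.~Defant and M.~Lee, Boolean, free, and classical cumulants as tree enumerations. arXiv:2409.05219 (2024).

\bibitem[JV13]{JV}
M.~Josuat-Verg\`es, Cumulants of the $q$-semicircular law, Tutte polynomials, and heaps. \emph{Canad. J. Math.} \textbf{65} (2013), 863--878.

\bibitem[Leh02]{Lehner}
F.~Lehner, Free cumulants and enumeration of connected partitions. \emph{European J. Combin.} \textbf{23} (2002), 1025--1031.

\end{thebibliography}

\end{document}
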